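\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\flip}{\mathbin{\triangle}}

\title{A complete classification of unitary tensor categories generated by a Temperley--Lieb object of dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

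\begin{document}
\maketitle

\begin{abstract}
We classify the unitary tensor categories generated by one object, not assumed to be self-dual, whose standard invariant is Temperley--Lieb of index at least $4$. There are two families. The first is indexed by the additive submonoids of $\N$ and comes from graph products of copies of $\Rep SU_q(2)$. The second comes from cocycle twists of wreath products. As a consequence we determine, up to monoidal equivalence, all compact quantum groups of non-Kac type with a faithful irreducible representation of dimension two.
\end{abstract}

\section{Introduction}

An object $X$ of a unitary tensor category has a standard invariant, made up of the intertwiners between the alternating products $X\overline XX\overline X\cdots$. This invariant does not see $X\otimes X$, and many different categories can be generated by objects with the same standard invariant. Finding all of them is the problem of \emph{oriented extensions} of a subfactor planar algebra. Ghosh, Jones and Reddy \cite{GJR} constructed the universal extension. For compact quantum groups the corresponding problem is to find all quantum groups with a given projective version, see \cite{Ba,Gr}.

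The most basic standard invariant is Temperley--Lieb. Below index $4$, fusion categories with a normal generator were classified in \cite{EM1}. Generators of dimension $\frac{1+\sqrt5}2$ were treated in \cite{EM2}, using Liu's classification \cite{Liu}, and He and Liu \cite{HL} have since classified the categories generated by Fibonacci objects.

At index $4$ and above, the results known to us all assume more. The universal example is the representation category of a free unitary quantum group \cite{Ba}. Quantum groups with the fusion rules of $GL(2)$ are classified in \cite{Mr}, and the case of a self-dual representation of dimension two is treated in \cite{BN}. Mang and Weber \cite{MW} classified categories of two-coloured pair partitions with neutral blocks, but there the intertwiners are assumed to be spanned by partitions. In this paper we solve the problem for every index at least $4$, with no further hypothesis.

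Write $\delta=q+q^{-1}$ with $0<q\le1$, and $\cT=\Rep SU_q(2)$. For a submonoid $D$ of $\N=\{0,1,2,\dots\}$, let $\cT^{D}$ be the graph product of copies of $\cT$ indexed by $\Z$, in which copies $m$ and $n$ commute exactly when $|m-n|\notin D$. In each crossed product below, $v_n$ is the fundamental object of the $n$-th copy of $\cT$, and $g$ is the invertible object that shifts the copies by one.

\begin{theorem}\label{thm:main}
Let $\cC$ be a unitary tensor category generated by an object $X$ of dimension $\delta\ge2$ with Temperley--Lieb standard invariant. Then there is a unitary monoidal equivalence, sending $X$ to $v_0\otimes g$, from $\cC$ to the category generated by $v_0\otimes g$ in one of the following:
\begin{enumerate}
\item[(i)] $\cT^{D}\rtimes\Z$, where $D$ is a submonoid of $\N$;
\item[(ii)] $\cT^{\boxtimes p}\rtimes\Z$, or $\cT^{\boxtimes p}\overset{\omega}{\rtimes}\Z_k$, where $p\ge1$, $k$ is a multiple of $2p$, and $\omega\in H^3(\Z_k,S^1)$.
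\end{enumerate}
All of these occur. Case (i) holds exactly when every power of $X$ is simple. The parameters $D$, $p$ and $k$ are determined by the pair $(\cC,X)$.
\end{theorem}

The universal extension is the case $D=\N$, and $\Rep U_q(2)$ is the case $\cT\rtimes\Z$. Every submonoid of $\N$ is finitely generated, so for each $\delta$ the list is countable. Additive semigroups already appear in \cite{MW}, where they prescribe the distances at which two pairs may not cross. The diagrams that describe family (i) are of that kind, and we do not claim the examples as new. What is new is that there are no others.

In dimension two the Temperley--Lieb hypothesis is automatic outside the Kac case.

\begin{cor}\label{cor:two}
Let $G$ be a compact quantum group, not of Kac type, with a faithful irreducible representation $u$ of dimension two. Then $(\Rep G,u)$ is one of the pairs in Theorem~\ref{thm:main}, with $\delta$ the quantum dimension of $u$.
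\end{cor}

Writing a generator as a self-dual object times an invertible one, and comparing the conjugate subcategories in pairs and triples, is the technique of \cite{EM2}, where wreath products like those in (ii) appear. In our setting $\cC$ need not contain any invertible object, and the conjugates need not lie in $\cC$. We replace them by subcategories attached to intermediate factors. Two conjugates can be compared only when no third one separates them, and this is why $D$ is closed under addition. Our inductions on words by Frobenius reciprocity follow \cite[Proposition 3.2]{IMP}, and the comparison of left and right multiplication is close in spirit to \cite{HL}.

\begin{rmk}
Corollary~\ref{cor:two} classifies representation categories, not fibre functors. For quantum groups of Kac type with a two-dimensional $u$, Theorem~\ref{thm:main} applies when $u\otimes\overline u$ generates $\Rep SO(3)$. We do not treat the case where it generates the representations of a proper subgroup of $SO(3)$.
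\end{rmk}

The paper is organised as follows.

Section~\ref{sec:prelim} fixes notation and defines the two families.

In Section~\ref{sec:pairs} we show that two Temperley--Lieb subcategories are equal, commuting or free, and that this position is unchanged by moving along a third one that commutes with both.

In Section~\ref{sec:grid} we use these facts to attach to $X$ either a submonoid $D$ or a period $p$.

Sections~\ref{sec:aper} and \ref{sec:per} recover the category from these invariants, and Section~\ref{sec:class} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

A unitary tensor category is a rigid C*-tensor category with simple unit, closed under direct sums and subobjects. The category generated by an object includes its dual. We write tensor products by juxtaposition and dimensions as $d(\cdot)$. The number $\delta\ge 2$ is fixed throughout.

\subsection*{Temperley--Lieb objects}

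A simple object or bimodule $V$ of dimension $\delta$ is \emph{Temperley--Lieb} (TL) if the endomorphisms of each alternating product $V\overline VV\cdots$ are spanned by Temperley--Lieb diagrams. Then $\overline V$ is also TL. The Jones--Wenzl projections give simple objects $V^{(j)}$, $j\ge0$, with the fusion rules of $SU(2)$ and strictly increasing dimensions. We write $\cE(V)$ for the category generated by $V\overline V$. Its simple objects are the $V^{(2j)}$. We call a full subcategory of this form a \emph{TL subcategory}.

\begin{lemma}\label{lem:TL}
Let $\cE=\cE(V)$.
\begin{enumerate}
\item[(a)] Every non-trivial simple object generates $\cE$. Hence two distinct TL subcategories have only the unit in common.
\item[(b)] The Q-system structure on $\one\oplus V^{(2)}$ is unique up to isomorphism, and every unitary monoidal autoequivalence of $\cE$ is isomorphic to the identity.
\end{enumerate}
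\end{lemma}
\begin{proof}
Put $a=V^{(2)}$. Part (a) holds because $a\subset V^{(2j)}V^{(2j)}$ for $j\ge1$.

A Q-system structure on $\one\oplus a$ is determined by its components $c:\one\to aa$ and $t:a\to aa$. Both lie in one-dimensional spaces and have norms fixed by $\delta$, and $t\ne0$ since $\delta^2>2$. The phase of $t$ can be absorbed by a unitary of $a$. The Frobenius relation expresses $t^*$ in terms of $t$ and $c$, and so fixes the phase of $c$.

An autoequivalence $\phi$ fixes $a$, by dimension, so there is an isomorphism of Q-systems $\phi(V\overline V)\to V\overline V$. All morphisms between powers of $V\overline V$ are built from the multiplication, the unit and their adjoints. Hence the tensor powers of this isomorphism define a monoidal isomorphism $\phi\cong\mathrm{id}$.
\end{proof}

\subsection*{Ideals and reduced words}

Let $D\subseteq\N$ be a submonoid. We call integers \emph{labels}, and order them by
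\[ m\preceq n\iff n-m\in D.\]
An \emph{ideal} of a set of labels is a downward closed subset. A sequence of labels is \emph{reduced} if any two occurrences of a label $n$ are separated by a label that is different from $n$ and comparable with it. This property is preserved by exchanging adjacent incomparable labels, and by passing to consecutive subsequences.

\subsection*{The two families}

Consider the Hopf $*$-algebra generated by copies of $\mathcal O(SU_q(2))$ indexed by $\Z$, subject only to the relation that copies with incomparable labels commute. This is a graph product in the sense of Caspers and Fima \cite{CF}, and $\cT^D$ is its representation category. We use the following result from \cite{CF}: a product of non-trivial simple objects $v_n^{(j)}$ with a reduced sequence of labels is simple, and two such products are isomorphic only if they differ by exchanges of adjacent letters with incomparable labels.

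The shift of labels is an automorphism, and the crossed product has representation category $\cT^D\rtimes\Z$. It contains an invertible object $g$ with $gv_n\cong v_{n+1}g$. In the same way $\Z$ acts on $\cT^{\boxtimes p}$ by cyclic permutation, and so does $\Z_k$ when $p\mid k$. The symbol $\overset{\omega}{\rtimes}$ means that the associator is multiplied by $\omega$, using the $\Z_k$-grading. In all cases $X=v_0g$ is TL, since $X\overline X\cong v_0\overline v_0$, and
\begin{equation}\label{eq:power}
X^n\cong v_0v_1\cdots v_{n-1}\,g^n .
\end{equation}

\subsection*{Factors and Q-systems}

Every countably generated unitary tensor category is a full subcategory of the bimodules over a $\mathrm{II}_1$ factor \cite{BHP}. After tensoring with a type III factor, we may assume that $\cC$ is a full subcategory of the bimodules over a type III factor $M$, and that $X$ is given by an endomorphism $\rho$ of $M$. We put $M_n=\rho^n(M)$. Under the isomorphisms $\rho^n:M\to M_n$, the $M_n$--$M_{n+1}$ bimodule $L^2(M_n)$ becomes $X$. An inclusion is called TL if its bimodule is.

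We use two standard facts, for which see \cite{BKLR}. First, the intermediate factors of an irreducible finite index inclusion correspond to the sub-Q-systems of its Q-system. Second, let $\cA$ be a full tensor subcategory of the $P$--$P$ bimodules, and let $V,W$ be bimodules with $V\overline V,W\overline W\in\cA$. Then the category generated by $\overline V\cA W$ is the category of bimodules over these two Q-systems in $\cA$, compatibly with products. In particular it depends only on $\cA$ and the Q-systems. We call this \emph{Morita invariance}.

\section{Pairs of Temperley--Lieb subcategories}\label{sec:pairs}

Let $\cE$ be a TL subcategory of the $P$--$P$ bimodules. A bimodule $Z$ is \emph{left $\cE$-regular} if $eZ$ is simple for every simple $e\in\cE$, including $e=\one$. The $eZ$ are then pairwise non-isomorphic, by dimension. Right regularity is defined in the same way.

\begin{lemma}\label{lem:cancel}
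Let $A$ and $B$ be left $\cE$-regular, and let $y,y'$ be bimodules with $\overline yy'\in\cE$. If $\Hom(yA,y'B)\ne0$ then $A\cong B$.
\end{lemma}
\begin{proof}
By Frobenius reciprocity $A\cong eB$ for some simple $e\in\cE$. Then $eA\cong eeB$ is simple, which forces $e\cong\one$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $Z$ be left $\cE$-regular and right $\cE'$-regular. Let $x,x'$ be simple bimodules with $\overline xx\in\cE$ and $x'\overline{x'}\in\cE'$. If $xZx'$ is not simple, then there is a dimension preserving bijection $c\mapsto c'$ between the simple objects of $\cE$ and $\cE'$ such that $cZ\cong Zc'$.
\end{lemma}
\begin{proof}
We have $\End(xZx')\cong\Hom(\overline xxZ,Zx'\overline{x'})$. The two unit summands contribute dimension one. So $cZ\cong Zc'$ for some simple $c,c'$ that are not both trivial. By dimension, both are non-trivial. The objects $e\in\cE$ with $eZ\in Z\cE'$ are closed under products and summands, so they exhaust $\cE$ by Lemma~\ref{lem:TL}(a). The same holds on the other side.
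\end{proof}

\begin{lemma}\label{lem:deligne}
Let $\cK$ be a TL subcategory and $\cA$ a full tensor subcategory that has only the unit in common with $\cK$. Suppose $kZ\cong Zk$ for all simple $k\in\cK$ and $Z\in\cA$. Then $\cK$ and $\cA$ generate their Deligne product.
\end{lemma}
\begin{proof}
By Frobenius reciprocity the products $kZ$ of simple objects are simple and pairwise non-isomorphic. Fix a simple $Z$. The functors $k\mapsto kZ$ and $k\mapsto Zk$ are fully faithful with the same image, so they differ by an autoequivalence $\phi$ of $\cK$. The isomorphisms $kk'Z\cong kZ\phi(k')\cong Z\phi(k)\phi(k')$ make $\phi$ monoidal. By Lemma~\ref{lem:TL}(b) we obtain unitaries $\sigma_{k,Z}:kZ\to Zk$ that are natural and multiplicative in $k$. Extend them to all $Z\in\cA$ by naturality.

For $Z=Z_1Z_2$ and simple $k$, the unitaries $\sigma_{k,Z}$ and $(1\otimes\sigma_{k,Z_2})(\sigma_{k,Z_1}\otimes1)$ differ by $1_k\otimes u_k$, with $u_k\in\End(Z)$ unitary. Both are multiplicative in $k$, so $u_{k''}=u_ku_{k'}$ whenever $k''\subset kk'$. The generator $a$ of $\cK$ satisfies $a\subset aa$. Hence $u_a=1$, and so $u_k=1$ for all $k$. Thus $\sigma$ makes $k\boxtimes Z\mapsto kZ$ a monoidal functor, and it is fully faithful.
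\end{proof}

\begin{dfn}
Two distinct TL subcategories $\cE,\cF$ of the $P$--$P$ bimodules \emph{commute} if $ef\cong fe$ for all simple $e\in\cE$ and $f\in\cF$. They are \emph{free} if every alternating word in their non-trivial simple objects is simple.
\end{dfn}

These conditions exclude each other, because $efe$ is not simple when $ef\cong fe$ and $e\not\cong\one$.

\begin{prop}\label{prop:dichotomy}
Two distinct TL subcategories either commute or are free.
\end{prop}
\begin{proof}
Suppose they are not free. Let $xZx'$ be a shortest non-simple alternating word, with $x\in\cE$ and with $Z$ of length $\ell$. Words of length two are simple by Lemma~\ref{lem:TL}(a), so $\ell\ge1$. Write $Z=yZ'$ with $y\in\cF$.

By minimality, Lemma~\ref{lem:normal} applies. It gives $cyZ'\cong yZ'c'$ for every non-trivial simple $c\in\cE$. Hence $\overline ycyZ'$ contains $Z'c'$. By dimension, $\overline ycyZ'$ is not simple, and it is again an alternating word of length $\ell+2$.

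\medskip\noindent\textbf{Case $\ell=1$.} Lemma~\ref{lem:normal}, applied to $\overline ycy$, gives $fc\cong cf$ for all simple $f\in\cF$. As $c$ was arbitrary, $\cE$ and $\cF$ commute.

\medskip\noindent\textbf{Case $\ell\ge2$.} Write $Z'=Z''z$, and put
\[ B=cyZ'',\qquad A=Z''zc'.\]
These are alternating words of length $\ell$ beginning in $\cE$. Lemma~\ref{lem:normal}, applied to $\overline yBz$, gives $Bz\cong\tilde yB$ for some simple $\tilde y\in\cF$. Therefore
\[ \tilde yB\cong Bz=cZ\cong Zc'=yA, \]
and $A\cong B$ by Lemma~\ref{lem:cancel}. Apply Lemma~\ref{lem:cancel} once more, to the first letters of $A$ and $B$. The remaining words are isomorphic, so the first letters have the same dimension. But the first letter of $A$ is the first letter of $Z''z$, while the first letter $c$ of $B$ is arbitrary. This is a contradiction.
\end{proof}

We call the alternative that holds for two TL subcategories (equal, commuting or free) their \emph{position}.

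\begin{lemma}\label{lem:three}
Pairwise commuting TL subcategories generate their Deligne product. If $\cK$ commutes with $\cE$ and with $\cF$, then $\cK$ and $\langle\cE,\cF\rangle$ generate their Deligne product.
\end{lemma}
\begin{proof}
Let $\cA$ be $\langle\cE,\cF\rangle$, or a Deligne product of TL subcategories. Suppose $\cK$ commutes with each of the TL subcategories that generate $\cA$. By Proposition~\ref{prop:dichotomy}, every simple object of $\cA$ is a word in their simple objects. If it is non-trivial, it fails to be left regular for the subcategory containing its first letter. Every simple object of $\cK$ is regular for all of these subcategories. So $\cK\cap\cA$ is trivial, and Lemma~\ref{lem:deligne} applies. The first statement follows by induction.
\end{proof}

Let $V$ be a TL $P$--$Q$ bimodule, and suppose that $\cE(V)\boxtimes\cA$ is a full subcategory of the $P$--$P$ bimodules. By Morita invariance, $\cE(\overline V)\boxtimes\cA$ is a full subcategory of the $Q$--$Q$ bimodules. We call this copy of $\cA$ its \emph{transport} along $V$. Lemma~\ref{lem:three} now gives the following.

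\begin{cor}\label{cor:transport}
If $\cE$ and $\cF$ commute with $\cE(V)$, then their transports along $V$ have the same position as $\cE$ and $\cF$.
\end{cor}

Call an inclusion an \emph{$r$-cube} if it has the standard invariant of a tensor product of $r$ TL inclusions. Its Q-system $\boxtimes_i(\one\oplus a_i)$ is multiplicity free. The multiplication $a_ia_i\to\one\oplus a_i$ has two non-zero components, so the sub-Q-systems are the $2^r$ partial products. Thus the intermediate factors are the vertices of a cube whose edges are TL inclusions. Each vertex carries $r$ commuting TL subcategories, and parallel edges are related by transport.

\begin{cor}\label{cor:cube}
Let $Q\subset P$ be an $i$-cube and $R\subset Q$ a $j$-cube. If the $i+j$ resulting TL subcategories at $Q$ commute pairwise, then $R\subset P$ is an $(i+j)$-cube.
\end{cor}
\begin{proof}
They generate a Deligne product by Lemma~\ref{lem:three}. By Morita invariance we may therefore compute in a tensor product of TL inclusions.
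\end{proof}

\section{Reduction to a submonoid or a period}\label{sec:grid}

We now return to the tower $M=M_0\supset M_1\supset\cdots$, and give the inclusion $M_{n+1}\subset M_n$ the label $n$. We will construct intermediate factors that perform these steps in other orders.

Let $L\ge0$. Let $D\subseteq[0,L]$ contain $0$ and be closed under those sums that are at most $L$. Then $\preceq$ is a partial order on $[0,L]$. A label $n$ is \emph{available} at an ideal $I$ if the symmetric difference $I\flip n$ is again an ideal. Adding or removing a label incomparable with $n$ does not affect whether $n$ is available. If $m\prec n$ are both available at $I$, then $m\in I$, $n\notin I$, and no label lies strictly between them.

\begin{dfn}
A \emph{grid} on $[0,L]$ is a family of factors $M_I$, indexed by the ideals, with $M_{[0,n)}=M_n$ and with the following two properties.
\begin{enumerate}
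\item[(G1)] If $n\notin I$ is available at $I$, then $M_{I\cup n}\subset M_I$ is a TL inclusion.
\end{enumerate}
For $n$ available at $I$, let $V_n(I)$ be the resulting $M_I$--$M_{I\flip n}$ bimodule, and put $\cE_n(I)=\cE(V_n(I))$.
\begin{enumerate}
\item[(G2)] If $m\ne n$ are available at $I$, then $\cE_m(I)$ and $\cE_n(I)$ commute when $m,n$ are incomparable, and are free when they are comparable.
\end{enumerate}
\end{dfn}

Suppose $m,n\notin I$ are available at $I$. By Corollary~\ref{cor:cube}, $M_{I\cup\{m,n\}}\subset M_I$ is a $2$-cube. Its two proper intermediate factors are $M_{I\cup m}$ and $M_{I\cup n}$, so each of these determines the other. Any two linear extensions of a finite poset differ by exchanges of adjacent incomparable elements. Hence a grid is uniquely determined by $D$ and the tower. In the same way, any $r$ pairwise incomparable available labels span an $r$-cube.

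\begin{prop}\label{prop:grid}
One of the following holds.
\begin{enumerate}
\item[(A)] There are a submonoid $D\subseteq\N$ and a grid indexed by the finite ideals of $\N$, such that $M_{\{0\}\cup(I+1)}=\rho(M_I)$ for all $I$.
\item[(B)] There is $p\ge1$ such that $M_p\subset M$ is a $p$-cube, and the TL subcategory at $M_1$ of the inclusion $M_1\subset M$ equals the one labelled $p$ in the cube $M_{p+1}\subset M_1$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct $D\cap[0,L]$ and a grid on $[0,L]$ by induction on $L$. The case $L=0$ is trivial.

Suppose we have a grid on $[0,L-1]$, which we call the first grid. Applying $\rho$ gives a second grid, with labels $[1,L]$ and top factor $M_1$. We index it by the ideals of $[0,L]$ that contain $0$. By uniqueness, the two grids agree where both are defined. It remains to decide whether $L\in D$.

If we put $L\in D$, then every ideal containing $L$ contains $0$. So every ideal, and every edge, belongs to one of the two grids. The same is true of every pair of edges at an ideal, except for pairs labelled $(0,L)$.

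Suppose first that $L$ is a sum of two non-zero elements of $D$. We put $L\in D$. Then $0$ and $L$ are never both available, so we have a grid.

From now on suppose that $L$ is not such a sum. Let $\Omega$ be the set of ideals from which $0$ can be removed and to which $L$ can be added. These are the ideals of $[0,L-1]$ that contain
\[ I_0=\{0\}\cup\{L-d: d\in D,\ 0<d<L\}\]
and avoid $D\setminus\{0\}$. By our assumption on $L$, the set $I_0$ is itself in $\Omega$. Every member of $\Omega$ is reached from $I_0$ by adding, one at a time, labels incomparable with both $0$ and $L$. For $I\in\Omega$ the first grid provides $\cE_0(I)$ and the second provides $\cE_L(I)$. By Corollary~\ref{cor:transport}, their position does not depend on $I$.

\medskip\noindent\textbf{Case: they are free.} We put $L\in D$, and we have a grid.

\medskip\noindent\textbf{Case: they commute.} We put $L\notin D$. The new ideals are the sets $I'=I\flip\{0,L\}$ with $I\in\Omega$. The inclusion $M_{I\cup L}\subset M_{I\setminus0}$ is a $2$-cube. We define $M_{I'}$ to be its proper intermediate factor other than $M_I$. This gives (G1) for the new edges labelled $0$ and $L$, and (G2) for all pairs $(0,L)$.

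Let $k\ne0,L$ be available at $I'$. As $0\notin I'$ and $L\in I'$, the label $k$ is incomparable with both. So $I\flip k\in\Omega$, and we may assume that $k\notin I$. The subcategories $\cE_0(I),\cE_k(I),\cE_L(I)$ commute pairwise. By Corollary~\ref{cor:cube},
\[ M_{I\cup\{k,L\}}\subset M_{I\setminus0}\]
is a $3$-cube. Six of its vertices belong to the two old grids, and the other two are $M_{I'}$ and $M_{I'\cup k}$. This gives (G1) for the edge $k$ at $I'$, and (G2) for the pairs $(0,k)$ and $(L,k)$ at $I'$.

Three kinds of pairs remain. Each is handled by Corollary~\ref{cor:transport}.
\begin{itemize}
\item A pair $(k,k')$ at $I'$, with $k,k'\neq 0,L$, is the transport along the edge $0$ of the same pair at $I\cup L$, which lies in the second grid.
\item For a pair $(k,L)$ at $I\setminus0$, the label $k$ is incomparable with $0$. The pair is the transport along $0$ of the same pair at $I$, which lies in the second grid.
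\item For a pair $(0,k)$ at $I\cup L$, the label $k$ is incomparable with $L$. The pair is the transport along $L$ of the same pair at $I$, which lies in the first grid.
\end{itemize}
So again we have a grid.

\medskip\noindent\textbf{Case: they are equal.} We claim that $D\cap[0,L-1]=\{0\}$. Otherwise let $j$ be its least non-zero element. Then $j\notin I_0$, and the only label below $j$ is $0$, so $j$ is available at $I_0$. The first grid shows that $\cE_j(I_0)$ is free from $\cE_0(I_0)$. Since $L-j\notin D$, the second grid shows that it commutes with $\cE_L(I_0)=\cE_0(I_0)$. This is impossible, and the claim follows. Hence $I_0=\{0\}$, and (B) holds with $p=L$.

\medskip
If the last case never occurs, the union of the grids satisfies (A).
\end{proof}

We call $X$ \emph{aperiodic} in case (A), and \emph{periodic} of period $p$ in case (B).

\section{The aperiodic case}\label{sec:aper}

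Throughout this section we fix a grid as in (A). A \emph{letter} with label $n$ is a bimodule $V_n(I)^{(j)}$ with $j\ge1$. It goes from $M_I$ to $M_I$ if $j$ is even, and to $M_{I\flip n}$ if $j$ is odd. A \emph{word} is a composable product of letters, and it is \emph{reduced} if its sequence of labels is.

Adjacent letters with incomparable labels lie in a $2$-cube, and so can be exchanged. Adjacent letters with the same label can be fused by the Temperley--Lieb rules. In a word that is not reduced, exchanges bring two letters with the same label together. By induction on length, every word is therefore a direct sum of reduced words.

\begin{prop}\label{prop:simple}
Every reduced word is simple.
\end{prop}
\begin{proof}
Suppose not, and let $xZx'$ be a shortest non-simple reduced word. Let $x,x'$ have labels $n,n'$, and let $Z$ have length $\ell$ and start at the ideal $I$.

If $\ell=0$ then $n\ne n'$, while Lemma~\ref{lem:normal} gives $\cE_n(I)=\cE_{n'}(I)$. This contradicts (G2). So $Z=yZ'$, where the letter $y$ has a label $m\ne n$. By minimality Lemma~\ref{lem:normal} applies, and for every non-trivial simple $c\in\cE_n(I)$ we have
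\begin{equation}\label{eq:rotate}
cyZ'\cong yZ'c',
\end{equation}
where $c'$ is an even letter with label $n'$.

\medskip\noindent\textbf{Case: $m$ and $n$ are incomparable.} Exchanging $c$ and $y$ in \eqref{eq:rotate} gives $y\tilde cZ'\cong yZ'c'$, where $\tilde c$ is an even letter with label $n$. Putting a letter with label $m$ in front of $\tilde cZ'$ or of $Z'c'$ gives a reduced word of length $\ell+1$, which is simple. So Lemma~\ref{lem:cancel} gives $\tilde cZ'\cong Z'c'$. Then $\tilde cZ'\overline{c'}$ contains $Z'$ and is not simple. It is a reduced word of length $\ell+1$, contradicting minimality.

\medskip\noindent\textbf{Case: $m$ and $n$ are comparable.} By \eqref{eq:rotate}, the word $\overline y\,cZ$ contains $Z'c'$, so it is not simple. It has length $\ell+2$. It is reduced, because $cZ$ is reduced and $c$ separates $\overline y$ from every other letter with label $m$.

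So $\overline y\,cZ$ is another shortest non-simple reduced word. Its middle part is obtained from $Z$ by deleting the last letter and putting the even letter $c$ in front. This middle part again starts at $I$, and we are again in the present case, with the roles of $m$ and $n$ exchanged.

After $\ell$ such steps, the middle part is an alternating word in $\cE_m(I)$ and $\cE_n(I)$. One more step gives a non-simple word that lies entirely in these two subcategories and is alternating. They are free by (G2), so this is a contradiction.
\end{proof}

We next describe the morphisms of $\cC$ by diagrams. A \emph{diagram} is a planar arrangement of strands, labelled by $\N$, whose regions are labelled by finite ideals. Crossing a strand $n$ changes $I$ to $I\flip n$. Two strands may cross only if their labels are incomparable.

A diagram has a value in the bimodules of the grid. Strands stand for the $V_n(I)$, and cups and caps for the standard solutions of the conjugate equations. For $m,n\notin I$, the two ways of factoring the $M_I$--$M_{I\cup\{m,n\}}$ bimodule $L^2(M_I)$ are related by a canonical unitary. Crossings stand for this unitary and its rotations.

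In a tensor product of inclusions all crossings are flips of tensor factors. Two or three pairwise incomparable available labels span a cube, so the second and third Reidemeister moves hold, with all orientations.

\begin{lemma}\label{lem:closed}
A closed diagram with $r$ loops has value $\delta^r$.
\end{lemma}
\begin{proof}
Each loop is a simple closed curve, since equal labels do not cross. Choose a loop whose interior contains no entire loop, and let $n$ be its label. Every strand meeting the interior crosses this loop, so its label is incomparable with $n$. Hence $n$ is available in every interior region. We can therefore contract the loop to a small circle by Reidemeister moves, and remove it at the cost of a factor $\delta$. Now use induction.
\end{proof}

The \emph{degree} of a word in $X$ and $\overline X$ is the number of letters $X$ minus the number of letters $\overline X$. For all large $a$, such a word gives a path through the factors $M_n$ that starts at $M_a$. A diagram whose boundary consists of two such paths defines a morphism of $\cC$. By the shift property in (A), this morphism is unchanged if we raise all labels by one and replace each ideal $I$ by $\{0\}\cup(I+1)$. After shifting, any two diagrams can be placed side by side, and any two composable ones can be stacked.

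\begin{prop}\label{prop:aper}
Suppose $X$ is aperiodic. Then the pair $(\cC,X)$ is determined, up to unitary monoidal equivalence, by $\delta$ and $D$.
\end{prop}
\begin{proof}
Decompose a word $w$ in $X$ and $\overline X$ into reduced words of the grid. The isometries involved are built from crossings and Temperley--Lieb morphisms, so they are linear combinations of diagrams. By Proposition~\ref{prop:simple}, a non-empty reduced word is simple, and it has dimension greater than one. So only empty words contribute to $\Hom(\one,w)$.

If $w$ has non-zero degree, its path ends at a different ideal from the one where it starts. No empty word occurs, and $\Hom(\one,w)=0$. If $w$ has degree zero, then $\Hom(\one,w)$ is spanned by diagrams. By Frobenius reciprocity, all morphism spaces between words in $X$ and $\overline X$ are spanned by diagrams.

Let $(\cC',X')$ have the same $\delta$ and $D$. By Lemma~\ref{lem:closed}, two diagrams have the same inner product in $\cC$ and in $\cC'$. So sending the value of a diagram in $\cC$ to its value in $\cC'$ gives well-defined unitaries between morphism spaces. They respect composition, adjoints and tensor products, and so extend to the required equivalence.
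\end{proof}

\section{The periodic case}\label{sec:per}

Suppose that $X$ has period $p$. Let $V_n$ be the bimodule of $M_{n+1}\subset M_n$. The $p$-cube $M_{n+p}\subset M_n$ gives a Deligne product $\cA_n$ of $p$ TL subcategories at $M_n$, labelled $n,\dots,n+p-1$.

The Q-system $V_n\overline V_n$ lies in the factor labelled $n$. Transport along $V_n$ takes the other factors to the factors of $\cA_{n+1}$ with the same labels. By (B), $\cE(\overline V_n)$ is the remaining factor of $\cA_{n+1}$, labelled $n+p$. By Lemma~\ref{lem:TL}(b) and Morita invariance, it follows by induction that the bimodules $V_0,V_1,\dots$ have the same intertwiners as the objects $v_0,v_1,\dots$ of $\cT^{\boxtimes p}$, with indices taken modulo $p$. We draw three conclusions.

First, $X^p$ is simple, and $X^{p+1}$ has two simple summands, of different dimensions. Let $e\in\End(X^{p+1})$ be the projection onto the smaller one. Then $\End(X^n)$ is a tensor product of $p$ Temperley--Lieb algebras, whose Jones projections are the shifts $1\otimes e\otimes1$. So the algebras $\End(X^n)$, together with their traces and tensor products, depend only on $\delta$ and $p$. We identify them for all categories with these parameters.

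Second, $X^{2p}$ has exactly one invertible summand $h$. Let $\pi\in\End(X^{2p})$ be its projection. The minimal projections $\pi\otimes1$ and $1\otimes\pi$ of $\End(X^{2p+1})$ are equivalent, so $hX\cong Xh$.

Third, a word of degree $n$ in $X$ and $\overline X$ can have an invertible summand only if it is even in each of the $p$ factors. This means that $2p\mid n$, and the summand is then $h^{n/2p}$.

The degrees of the words that contain $\one$ form a subgroup of $\Z$. If it is trivial we put $k=\infty$. Otherwise we write it as $k\Z$ with $k>0$. Then $2p\mid k$ and $h^{k/2p}\cong\one$. The next argument is the reconstruction method of Kazhdan and Wenzl \cite{KW}.

\begin{prop}\label{prop:per}
Let $(\cC,X)$ and $(\cC',X')$ be periodic, with the same $\delta$, $p$ and $k$. If $k=\infty$ they are equivalent. If $k<\infty$, then $(\cC',X')$ is equivalent to the twist of $(\cC,X)$ by a class in $H^3(\Z_k,S^1)$.
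\end{prop}
\begin{proof}
\textbf{Case $k<\infty$.} Choose an isometry $\eta:\one\to X^k$ with $\eta\eta^*=\pi^{\otimes k/2p}$. As $\overline X\subset X^{k-1}$, every simple object is a summand of a power of $X$. The space $\Hom(X^n,X^m)$ vanishes unless $k\mid m-n$, and
\[\Hom(X^n,X^{n+jk})=\End(X^{n+jk})\,(1\otimes\eta^{\otimes j})\qquad(j\ge0).\]
Composition, adjoints, and tensoring with $X$ on the left are computed from the algebras $\End(X^n)$ and from the relations for $\eta^*\eta$ and $\eta\eta^*$. Tensoring on the right also uses
\[ \eta\otimes1=\beta\,(1\otimes\eta),\qquad\text{where }\beta=(\eta\otimes1)(1\otimes\eta^*)\in\End(X^{k+1}).\]
Hence $(\cC,X)$ is determined by $\beta$.

Now $\beta$ is a partial isometry between two fixed minimal projections. So the corresponding element for $\cC'$ is $\beta'=\zeta\beta$ with $|\zeta|=1$. Moving $\eta$ past the $k$ strands of a second copy of $\eta$ shows that a fixed product of $k$ shifts of $\beta$ fixes the range of $\eta\otimes\eta$. The same holds for $\beta'$, so $\zeta^k=1$.

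The twist of $\cC$ by $\omega$ is the subcategory of $\cC\boxtimes\operatorname{Vec}_{\Z_k}^\omega$ generated by $X\boxtimes s$, where $s$ generates $\Z_k$. Twisting leaves the algebras $\End(X^n)$ unchanged. It multiplies $\beta$ by the corresponding scalar for $s$, and these scalars give the standard isomorphism from $H^3(\Z_k,S^1)$ to the $k$-th roots of unity. So some twist of $\cC$ has invariant $\beta'$.

\medskip\noindent\textbf{Case $k=\infty$.} Here $\overline X\subset X^{2p-1}h^{-1}$, so every simple object is a summand of some $X^nh^j$ with $j\in\Z$. There are no non-zero morphisms between different degrees. Tensoring on the right by a large power of $h$ identifies each space $\Hom(X^nh^j,X^{n'}h^{j'})$ with a corner of some $\End(X^N)$, cut out by tensor powers of $\pi$.

Fix a partial isometry $b\in\End(X^{2p+1})$ from $\pi\otimes1$ to $1\otimes\pi$, the same for $\cC$ and $\cC'$. It gives a unitary $hX\to Xh$, which we use to move all powers of $h$ to the right in tensor products. Composition, adjoints and tensor products are then expressed in terms of the algebras $\End(X^n)$ and the elements $\pi$ and $b$. These are the same for both categories.
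\end{proof}

\section{Proof of the classification}\label{sec:class}

It remains to compute the invariants of the two families.

\begin{lemma}\label{lem:count}
For $X=v_0g$ in $\cT^D\rtimes\Z$, the dimension of $\End(X^n\overline X^n)$ is the number of ideals of $[0,n)$. These numbers determine $D$.
\end{lemma}
\begin{proof}
For a finite set $I$ of labels, let $v_I$ be the product of the $v_m$, $m\in I$, in increasing order. For an ideal $J$ of $I$, let $J^\circ$ be its set of non-maximal elements, and put
\[ w_J=v_{J^\circ}\Big(\prod_{m\in J\setminus J^\circ}v_m^{(2)}\Big)\overline{v_{J^\circ}}.\]
We claim that $v_I\overline{v_I}\cong\bigoplus_Jw_J$. Let $m$ be maximal in $I$. Then
\[ v_I\overline{v_I}\cong v_{I\setminus m}\overline{v_{I\setminus m}}\ \oplus\ v_{I\setminus m}\,v_m^{(2)}\,\overline{v_{I\setminus m}}.\]
By induction, the first term gives the ideals that do not contain $m$. Split $I\setminus m$ into the set $B$ of labels below $m$ and the set $U$ of labels incomparable with $m$. The second term is then $v_Bv_m^{(2)}v_U\overline{v_U}\,\overline{v_B}$. By induction applied to $U$, it gives the ideals that contain $m$. This proves the claim.

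The $w_J$ are distinct reduced words, so they are simple and pairwise non-isomorphic. Together with \eqref{eq:power}, this gives the first statement.

Now let $D\ne D'$, and let $L$ be the least integer lying in only one of them, say in $D'$. The two orders on $[0,L]$ differ only in that $0\prec L$ for $D'$. Every ideal for $D'$ is an ideal for $D$, but the $D$-ideal generated by $L$ is not an ideal for $D'$. So the counts differ for $n=L+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:grid}, the generator $X$ is aperiodic or periodic. In the first case every power of $X$ is simple, by Proposition~\ref{prop:simple}. In the second case the period is the largest $p$ for which $X^p$ is simple. So the two cases are exclusive, and $p$ is an invariant of $(\cC,X)$. The number $k$ is an invariant by its definition.

Suppose $X$ is aperiodic, with submonoid $D$. The dimension of $\End(X^n\overline X^n)$ is the number of empty words obtained when $X^n\overline X^nX^n\overline X^n$ is decomposed into reduced words. This decomposition follows the same rules in the grid as in $\cT^D$. By Lemma~\ref{lem:count}, the dimension is the number of ideals of $[0,n)$, and so $D$ is an invariant of $(\cC,X)$.

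By \eqref{eq:power}, all powers of $v_0g\in\cT^D\rtimes\Z$ are simple, so this object is aperiodic. By Lemma~\ref{lem:count} and the previous paragraph, its submonoid is $D$. Thus every submonoid occurs, and Proposition~\ref{prop:aper} gives case (i).

In each category in (ii), equation \eqref{eq:power} shows that $v_0g$ has period $p$. In the crossed product by $\Z$, the grading gives $k=\infty$. In the crossed product by $\Z_k$ with $2p\mid k$, a word containing $\one$ has degree divisible by $k$, and $\one\subset(v_0g)^k$. So all admissible pairs $(p,k)$ occur, and Proposition~\ref{prop:per} gives case (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Since $G$ is not of Kac type and $u$ is faithful, $u$ has quantum dimension $\delta=q+q^{-1}>2$. So $G$ is a quantum subgroup of the corresponding free unitary quantum group, whose projective version is $SO_q(3)$ \cite{Ba}. The coefficients of $u\otimes\overline u$ therefore generate the function algebra of a quantum subgroup of $SO_q(3)$.

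Podle\'s \cite{Po} showed that for $0<q<1$ the proper quantum subgroups of $SO_q(3)$ are the circle and its finite subgroups. In their representation categories the dimension of $u\otimes\overline u$ would be $4$, whereas it is $\delta^2>4$. So the subgroup is all of $SO_q(3)$. Hence $u$ is TL, and Theorem~\ref{thm:main} applies.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Ba} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997).
\bibitem{BN} J. Bichon and S. Natale, \emph{Hopf algebra deformations of binary polyhedral groups}, Transform. Groups 16 (2011).
\bibitem{BKLR} M. Bischoff, Y. Kawahigashi, R. Longo and K.-H. Rehren, \emph{Tensor categories and endomorphisms of von Neumann algebras}, Springer, 2015.
\bibitem{BHP} A. Brothier, M. Hartglass and D. Penneys, \emph{Rigid C*-tensor categories of bimodules over interpolated free group factors}, J. Math. Phys. 53 (2012).
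\bibitem{CF} M. Caspers and P. Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. 11 (2017).
\bibitem{EM1} C. Edie-Michell, \emph{Classifying fusion categories $\otimes$-generated by small normal objects}, arXiv:1810.05717.
\bibitem{EM2} C. Edie-Michell, \emph{A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$}, Int. Math. Res. Not. (2022).
\bibitem{GJR} S. K. Ghosh, C. Jones and B. M. Reddy, \emph{Free oriented extensions of subfactor planar algebras}, Internat. J. Math. 29 (2018).
\bibitem{Gr} D. Gromada, \emph{Gluing compact matrix quantum groups}, Algebr. Represent. Theory 25 (2022).
\bibitem{HL} H. He and Z. Liu, \emph{Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories}, arXiv:2610.41811.
\bibitem{IMP} M. Izumi, S. Morrison and D. Penneys, \emph{Quotients of $A_2*T_2$}, Canad. J. Math. 68 (2016); numbering as in the extended version, arXiv:1308.5723.
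\bibitem{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal categories}, Adv. Soviet Math. 16 (1993).
\bibitem{Liu} Z. Liu, \emph{Composed inclusions of $A_3$ and $A_4$ subfactors}, Adv. Math. 279 (2015).
\bibitem{MW} A. Mang and M. Weber, \emph{Categories of two-colored pair partitions, Part II: Categories indexed by semigroups}, J. Combin. Theory Ser. A 180 (2021).
\bibitem{Mr} C. Mrozinski, \emph{Quantum groups of $GL(2)$ representation type}, J. Noncommut. Geom. 8 (2014).
\bibitem{Po} P. Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. 170 (1995).
\end{thebibliography}

\end{document}
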